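# Degree counts in community modulated recursive trees: normal and Poisson approximation with optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Fan, Fraiman and Nobel proved that the number $N_k(n)$ of vertices with $k$ children in a community modulated recursive tree satisfies $N_k(n)/n\to c_k$ in probability, for each fixed $k$. We determine the distribution of $N_k(n)$ for all $k$ at once: it is within total variation distance $C/\sqrt{nc_k}$ of an explicit rounded normal law. We also show that, as soon as $k\to\infty$, the whole sequence $(N_j(n))_{j\ge k}$ is close in total variation to independent Poisson variables, and we find the sharp dependence of the error on $k$. The asymptotic law of the maximum degree follows.

## 1. Introduction

### 1.1 The model

Fix $K\ge1$ and a probability vector $p=(p_1,\dots,p_K)$ with positive entries. For each $x$ in the probability simplex let $(q_{ij}(x))$ be a stochastic matrix, with entries that extend to $C^2$ functions near the simplex.

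Start with a tree on $\{1,\dots,K\}$ having one vertex of each type. Let $n_i(t)$ be the number of type $i$ vertices among the first $t$, and put $\hat p(t)=(n_i(t)/t)_i$. Each vertex $t>K$ makes three choices:

1. its type $\xi_t$, with law $p$;
2. a target type $\eta_t$, equal to $j$ with probability $q_{\xi_tj}(\hat p(t-1))$;
3. its parent $X_t$, uniformly among the earlier vertices of type $\eta_t$.

Constant $q$ gives the community modulated recursive tree (CMRT) of [1]. The choice $q_{ij}(x)=w_{ij}x_j/\sum_lw_{il}x_l$, with positive weights, gives the community weighted recursive tree (CWRT) of [1]. The case $K=1$ is the uniform recursive tree (URT).

Put
$$R_i(x)=\frac1{x_i}\sum_lp_lq_{li}(x),\quad r_i=R_i(p),\quad \theta_i=\frac{r_i}{1+r_i},\quad c_k=\sum_ip_i(1-\theta_i)\theta_i^k .$$
We assume that every $r_i$ is positive, that is, every type can have children. This is automatic for the CWRT, and for the canonical two-type CMRT with $0<p<1$. Let
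$$r=\max_ir_i,\qquad \theta=\frac r{1+r},\qquad \rho=1-\frac1{(1+2r)^2}.$$
Since $\sum p_ir_i=1$, we have $r\ge1$. Also $c_k\asymp\theta^k$.

"Degree" means number of children. Let $N_k(n)$ be the number of vertices of degree $k$ in the tree on $n$ vertices, and let $M_n$ be the maximum degree.

### 1.2 Previous results

The main theorem of [1] is that $N_k(n)/n\to c_k$ in probability for fixed $k$. For the CMRT, [1] also bounds $M_n$ between two multiples of $\log n$. Antunes, Banerjee, Bhamidi and Pipiras [2] proved local weak convergence for type-dependent uniform attachment, which again gives first-order limits for fixed degrees. Ben-Hamou and Velona [3] studied inference in a balanced variant. I know of no fluctuation theorem for the degree counts of the CMRT or CWRT.

More is known for the URT.

- Janson [4] proved joint asymptotic normality for fixed degrees.
- Addario-Berry and Eslava [5] proved joint Poisson limits for degrees $\log_2n+O(1)$. They also proved asymptotic normality when $\log_2n-k\to\infty$ and $\log_2 n-k=o(\log n)$. Results of this kind were extended to weighted recursive trees [8] and to recursive graphs with freezing [9].
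- Eslava [6] proved a total variation Poisson bound for the single count $\sum_{j\ge k}N_j(n)$ when $c'\log n<k<c\log n$, with $1<c'<c<2$. She suggested that the restriction $c'>1$ could be relaxed. She also notes that asymptotic normality of this count follows from the fringe tree theorems of Holmgren and Janson [7].

### 1.3 New results

Let $g_j(y)=e^{-y}y^j/j!$, with $g_j=0$ for $j<0$. For a finitely supported $f:\mathbb Z_{\ge0}\to\mathbb R$, put $\hat f=\sum_jf(j)g_j$ and $c(f)=\sum_jf(j)c_j$. With $\kappa_{il}=p_i\,\partial_lR_i(p)$, define
$$G_i(s)=\hat f(r_is),\qquad H_i(s)=\int_0^\infty e^{-u}\hat f'(r_i(s+u))\,du,$$
$$\Psi(s;l,j)=G_l(s)+H_j(s)+\sum_i\kappa_{il}\int_0^sH_i(u)\,du .$$
Let $(\xi,\eta)$ equal $(l,j)$ with probability $p_lq_{lj}(p)$, and write $\|F\|_*^2=\int_0^\infty e^{-s}F(s)^2ds$. Set
$$\tau^2(f)=c(f^2)-\sum_ip_i\big(\|G_i\|_*^2+r_i\|H_i\|_*^2\big),\qquad \omega^2(f)=\int_0^\infty e^{-s}\operatorname{Var}\Psi(s;\xi,\eta)\,ds .$$
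Finally put $\sigma^2(f)=\tau^2(f)+\omega^2(f)$ and $\sigma_k^2=\sigma^2(1_{\{k\}})$. For the URT these formulas give the known values $\sigma_0^2=1/12$ and $\sigma_1^2=71/432$.

Write $\mathcal N^{\mathbb Z}(a,s^2)$ for the law of an $\mathcal N(a,s^2)$ variable rounded to the nearest integer. Below, $C$ and $\delta$ are positive constants depending only on the model.

**Theorem 1 (normal approximation for every degree).** For all $n\ge K$ and all $k\ge0$,
$$d_{TV}\big(N_k(n),\ \mathcal N^{\mathbb Z}(nc_k,n\sigma_k^2)\big)\le\frac C{\sqrt{nc_k}} .\tag{1}$$
Moreover,
$$|\mathbb EN_k(n)-nc_k|\le C,\qquad \sigma_k^2\ge \frac{c_k}C,\qquad \Big|\frac{\sigma_k^2}{c_k}-1\Big|\le \frac{C\rho^k}{\sqrt{k+1}}.\tag{2}$$
For fixed $d$, the vector $n^{-1/2}(N_j(n)-nc_j)_{j\le d}$ converges to the centred Gaussian vector with covariance form $\sigma^2(f)$.

Thus $N_k(n)$ is asymptotically normal whenever $nc_k\to\infty$. The Berry–Esseen bound implied by (1) has optimal order for every $k$ with $nc_k\ge1$. Indeed, any integer-valued variable is at Kolmogorov distance at least a constant times $(nc_k)^{-1/2}$ from $\mathcal N(nc_k,n\sigma_k^2)$.

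**Theorem 2 (Poisson approximation of the whole tail).** For all $n\ge K$ and all $k\ge0$,
$$d_{TV}\Big((N_j(n))_{j\ge k},\ \bigotimes_{j\ge k}\mathrm{Po}(nc_j)\Big)\le \frac{C\rho^k}{\sqrt{k+1}}+Cn^{-\delta}.$$

**Theorem 3 (sharpness).** Consider a CMRT. Put $\pi_1=\mathbb P(r_\xi=r)$ and $\pi_2=\mathbb P(r_\xi=r_\eta=r)$, and suppose $\pi_2>0$. If $k\to\infty$ and $n(\theta\rho^2)^k/k\to\infty$, then
$$d_{TV}\big(N_k(n),\mathrm{Po}(nc_k)\big)\sim\frac{\sqrt2}{\pi\sqrt e}\cdot\frac{(1+r)\,\pi_2}{r(1+2r)\,\pi_1}\cdot\frac{\rho^k}{\sqrt k}.$$
Also, as $n\to\infty$, the distance in Theorem 2 tends to zero if and only if $k\to\infty$.

The condition $\pi_2>0$ holds whenever all $q_{ii}$ are positive.

**Corollary 4.** If $a_n\to\infty$, then $\max_{k:\,nc_k\ge a_n}|N_k(n)/(nc_k)-1|\to0$ in probability. Furthermore,
$$\sup_{k\ge0}\Big|\mathbb P(M_n<k)-\exp\Big(-n\sum_ip_i\theta_i^k\Big)\Big|\le Cn^{-\delta},\qquad \frac{M_n}{\log n}\to\frac1{\log(1+1/r)}\quad\text{a.s.}$$

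To my knowledge, the bound (1) and Theorems 2 and 3 are new even for the URT, where $\rho=8/9$. In particular, Theorem 2 removes Eslava's restriction $c'>1$ and treats all the counts jointly. For a single URT count, the novelty claimed is in the rates. The exponent $\delta$ is not optimised, and the preferential attachment variant in [1] is not treated.

**Method.** Given all types and target types, the tree is an occupancy scheme with independent balls. We apply Stein's method to it, using a coupling of size-bias type [12]. As in work of Röllin [13] and Barbour, Röllin and Ross [14], total variation bounds require a conditional smoothness estimate. We obtain one by pairing old and young vertices, which exposes independent binomial variables at every degree simultaneously. A martingale expansion then handles the randomness of the types.

## 2. Preliminaries

Constants $C,c,\delta>0$ may change from line to line. They may depend on fixed auxiliary parameters, but never on $n$ or on a degree. We may assume that $n$ is large. We write $O_a(z)$ for a random variable whose $L^a$ norm is at most $Cz$.

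We use five standard facts.

**(F1) Hardy's inequality and its dual.** Both $\sum_t(t^{-1}\sum_{v\le t}z_v)^2$ and $\sum_m(\sum_{t\ge m}z_t/t)^2$ are at most $4\sum z_t^2$.

**(F2) Stein–Chen solutions** [10, Lemma 1.1.1]. For $A\subset\mathbb Z_{\ge0}$, the solution of
$$\nu h(w+1)-wh(w)=1_A(w)-\mathrm{Po}(\nu)(A)\quad(w\ge0),$$
with $h(w)=0$ for $w\le0$, satisfies $|h|\le\min(1,\nu^{-1/2})$ and $|\nabla h|\le1/\nu$. Here $\nabla h(w)=h(w+1)-h(w)$.

**(F3) Comparisons.** We have $d_{TV}(\mathrm{Po}(\nu),\mathcal N^{\mathbb Z}(\nu,\nu))\le C\nu^{-1/2}$ and
$$d_{TV}(\mathcal N(a,s^2),\mathcal N(a',s'^2))\le C|a-a'|/s+C|s^2-s'^2|/s^2.$$

**(F4) Negative association** [11]. If balls are placed independently in bins, the indicators "ball $t$ is in bin $v$" are negatively associated. So are increasing functions of disjoint families of them. Chernoff bounds apply to sums of negatively associated indicators.

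**(F5) Efron–Stein.** If $T$ is a function of independent variables $X_t$, and $T^{-t}$ is any function not involving $X_t$, then $\operatorname{Var}T\le\sum_t\mathbb E(T-T^{-t})^2$.

Define
$$\lambda_j=nc_j,\quad \beta_j=\frac{n(\theta\rho)^j}{\sqrt{j+1}},\quad \varepsilon_j=\min(1,\sqrt{\beta_j}),\quad \ell_v=\log\frac nv,\quad \bar\ell_v=1+\ell_v,$$
and the envelope
$$b_j(v)=\sum_i\sum_{m=j-2}^jg_m(r_i\ell_v+2).$$
Note that $\theta\rho=(2r/(1+2r))^2$ and $\beta_j(j+1)^3\le C\lambda_j$. We also have
$$g_j'=g_{j-1}-g_j,\qquad g_j(y)\le e^{y'-y}g_j(y')\quad(0\le y\le y').\tag{3}$$
Hence $|g_j(y)|$, $|g_j'(y)|$ and $|g_j''(y)|$ are $O(b_j(v))$ when $y\ge0$ and $r_i\ell_v-C\le y\le r_i\ell_v+2$.

**Lemma 5.** For fixed $a\ge0$, with sums over $1\le v\le n$,
$$\sum_vb_j(v)\bar\ell_v^a\le C\lambda_j(j+1)^a,\quad \sum_vb_j(v)^2\bar\ell_v^a\le C\beta_j(j+1)^a,\quad \sum_v\frac{b_j(v)}v\le C\varepsilon_j .$$

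*Proof.* By (3), $b_j(v)\le Cb_j(x)$ for $x\in[v-\frac12,v]$. So the sums are bounded by constant multiples of the corresponding integrals over $(0,n]$. Substitute $y=r_i\ell_x+2$ and use $r_i\le r$, together with
$$\int_0^\infty e^{-y/r}g_m(y)\,dy=\theta^{m+1},\qquad \int_0^\infty e^{-y/r}g_m(y)^2dy=\binom{2m}m\Big(\frac r{1+2r}\Big)^{2m+1}.\tag{4}$$
The normalised integrands are gamma densities with $a$-th moments $O((m+1)^a)$. This proves the first two bounds. The third sum is $O(1)$ because $\int g_m\le1$, and it is $O(\sqrt{\beta_j})$ by Cauchy–Schwarz. ∎

From now on $f$ is supported on $\{k,\dots,k+d\}$, with $d$ fixed, and $|f|\le1$. Write $b=b_k+\dots+b_{k+d}$, $\lambda=\lambda_k$ and $\beta=\beta_k$. Lemma 5 holds for $b$ with $j=k$.

By (3) and $\int g_j\le 1$, the function $\hat f'$ has bounded integral of its absolute value and bounded total variation. The functions $G_i,H_i,\Psi$ are bounded and Lipschitz in $s$. All these bounds are uniform in $k$. Minkowski's inequality gives $\|H_i\|_*\le2\|\hat f'(r_i\,\cdot)\|_*$ and $\|\int_0^\cdot H_i\|_*\le2\|H_i\|_*$. So by (4),
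$$\|G_i\|_*^2+\|H_i\|_*^2+\|\Psi(\cdot\,;l,j)\|_*^2\le C\beta/n.\tag{5}$$
This proves the last bound in (2).

We need two more elementary estimates. For bounded Lipschitz $F$,
$$\sum_{t\le n}F(\ell_t)=n\int_0^\infty e^{-s}F(s)\,ds+O(\log n).\tag{6}$$
If $\lambda\ge1$, splitting the sum at $t=\lambda$ shows that
$$0\le z_t\le C,\ \ \sum z_t\le C\lambda\quad\Longrightarrow\quad\sum z_tt^{-1/2}\le C\sqrt\lambda .\tag{7}$$

## 3. The environment

The *environment* is the initial tree together with the sequence $(\xi_t,\eta_t)_{t>K}$. Let $(\mathcal F_t)$ be its filtration. We write $\mathbf P,\mathbf E,\mathbf{Var}$ for conditioning on the whole environment. Under $\mathbf P$ the $X_t$ are independent, and we say that *ball* $t$ lands in $X_t$. Put $a_{tv}=\mathbf P(X_t=v)$, and let $D_v$ be the degree of $v$ at time $n$.

Define the bounded martingale differences
$$\bar\xi_t^i=1\{\xi_t=i\}-p_i,\qquad \bar\eta_t^i=1\{\eta_t=i\}-\mathbb P(\eta_t=i\mid\mathcal F_{t-1}),$$
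and set them to zero for $t\le K$. With $Z_t=\sum_{m<t}\bar\xi_m$ we have $\hat p(t-1)=p+Z_t/t+O(1/t)$. Put
$$x_i(v)=\sum_{t=v+1}^n\frac{1\{\eta_t=i\}}{n_i(t-1)}\quad(v\ge K),\qquad \Gamma_i(v)=\frac1{p_i}\sum_{t=v+1}^n\Big(\frac{\bar\eta^i_t}t+\frac{\sum_l\kappa_{il}Z_t^l}{t^2}\Big).$$

Fix a large constant $L_0\ge K$. Let $L$ be the least integer $\ge L_0$ such that
$$|n_i(v)-p_iv|\le p_iv/10,\qquad |x_i(v)-r_i\ell_v|\le1/10\qquad\text{for all $i$ and all }L\le v\le n.\tag{8}$$

**Lemma 6.** We have $\mathbb P(L>m)\le Ce^{-cm}$, $\Gamma_i(v)=O_4(v^{-1/2})$, and
$$x_i(v)=r_i\ell_v+\Gamma_i(v)+O_4(1/v).$$

*Proof.* The $t$-th summand of $x_i(v)$ is
$$\frac{\bar\eta_t^i}{n_i(t-1)}+\frac{R_i(\hat p(t-1))}{t-1}.$$
We have $Z_t=O_4(\sqrt t)$. Also $\hat p_i(t)\ge1/t$ always, and $\hat p_i(t)\ge p_i/2$ outside an event of probability $Ce^{-ct}$. Taylor's formula therefore gives
$$R_i(\hat p(t-1))=r_i+\nabla R_i(p)\cdot Z_t/t+O_4(1/t),\qquad \frac1{n_i(t-1)}=\frac1{p_it}+O_4(t^{-3/2}).\tag{9}$$
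The first error contributes $O_4(\sum_{t>v}t^{-2})$ to $x_i(v)$. The second is predictable and multiplies $\bar\eta_t^i$, so by Burkholder's inequality it contributes $O_4((\sum_{t>v}t^{-3})^{1/2})$. This proves the expansion. The bound on $\Gamma_i(v)$ follows from the Burkholder and Minkowski inequalities.

Now fix a small $\epsilon>0$. By Azuma's inequality, with probability at least $1-Ce^{-cv}$ we have
$$|Z_t|+\Big|\sum_{m<t}\bar\eta_m\Big|\le\epsilon\, t^{3/4}v^{1/4}\quad\text{for all }t\ge v.$$
On this event, for large $v$, the $t$-th summand of $x_i(v)$ equals $r_i/t+\bar\eta_t^i/(p_it)+O(\epsilon v^{1/4}t^{-5/4}+t^{-2})$. Summation by parts gives $|x_i(v)-r_i\ell_v|\le C\epsilon+C/v$, with $C$ independent of $\epsilon$. Thus both inequalities in (8) hold at $v$. A union bound over $v\ge m$ finishes the proof. ∎

Let $V=\{L+1,\dots,n\}$. For $u,v\in V$, possibly equal, (8) gives
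$$a_{tv}\le\frac Ct1\{t>v\},\qquad \sum_ta_{tu}a_{tv}\le\frac C{u\vee v},\qquad x_v:=\sum_ta_{tv}=x_{\xi_v}(v).\tag{10}$$
The constant here does not depend on $L_0$. We choose $L_0$ so that $a_{tv}\le1/4$ and $\sum_ta_{tu}a_{tv}\le1/10$.

**Lemma 7.** For distinct $u,v\in V$,
$$\mathbf P(D_v\in\{j-1,j\})\le Cb_j(v),\qquad \mathbf P(D_v\in\{j-1,j\},\,D_u\in\{l-1,l\})\le Cb_j(v)b_l(u).$$
Both bounds remain true if any one specified ball is deleted. Also $|\mathbf P(D_v=j)-g_j(x_v)|\le Cb_j(v)/v$.

*Proof.* For weights $w_t\ge0$ with sum $S$, let $\mathrm{sym}_j(w)$ be the $j$-th elementary symmetric polynomial. Counting the terms of $S^j$ with a repeated index gives
$$0\le\frac{S^j}{j!}-\mathrm{sym}_j(w)\le\frac{S^{j-2}}{2(j-2)!}\sum_tw_t^2,\tag{11}$$
where the right side is zero for $j\le1$. With $w_{tv}=a_{tv}/(1-a_{tu}-a_{tv})$, and similarly $w_{tu}$,
$$\mathbf P(D_v=j,D_u=l)\le\mathrm{sym}_j(w_{\cdot v})\,\mathrm{sym}_l(w_{\cdot u})\prod_t(1-a_{tu}-a_{tv}).$$
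The product is at most $2e^{-x_u-x_v}$, even with one factor omitted. Also $\sum_tw_{tv}\le x_v+2/5$, and likewise for $u$. With (8) and (11), this proves the two-vertex bound. The one-vertex bound is the same argument without $u$.

Finally take $w_t=a_{tv}/(1-a_{tv})$. Then $S=x_v+O(1/v)$ and $\mathbf P(D_v=j)=e^{-S+O(1/v)}\mathrm{sym}_j(w)$. The last claim follows from (11) and (3). ∎

Put
$$W=\sum_{v\in V}f(D_v),\qquad \mu=\mathbf EW,\qquad \tilde H_i(t)=\frac1t\sum_{v<t}\hat f'(r_i\ell_v),$$
$$\Psi_m(l,j)=G_l(\ell_m)+\tilde H_j(m)+\sum_i\kappa_{il}\sum_{t=m+1}^n\frac{\tilde H_i(t)}t .$$
For $K<m\le n$ let
$$\zeta_m=\Psi_m(\xi_m,\eta_m)-\mathbb E[\Psi_m(\xi_m,\eta_m)\mid\mathcal F_{m-1}],\qquad z_m=2\max|\Psi_m|.$$
By Lemma 5 and (F1),
$$|\zeta_m|\le z_m\le C,\qquad\sum_mz_m^2\le C\beta.\tag{12}$$

**Lemma 8 (the conditional mean).** For every $k$,
$$\mu=nc(f)+\sum_m\zeta_m+O_2(\varepsilon_k).$$

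*Proof.* By Lemma 7 and Taylor's formula, for $v\in V$ of type $i$,
$$\mathbf Ef(D_v)=G_i(\ell_v)+\hat f'(r_i\ell_v)(x_v-r_i\ell_v)+O\big(b(v)[(x_v-r_i\ell_v)^2+1/v]\big).$$
Lemmas 5 and 6 then give
$$\mu=\sum_i\sum_{v=1}^n(p_i+\bar\xi_v^i)\big[G_i(\ell_v)+\hat f'(r_i\ell_v)\Gamma_i(v)\big]+O_2(\varepsilon_k).$$
Here the added terms with $v\le L$ have $L^2$ norm at most $C\sum_vb(v)\mathbb P(L\ge v)^{1/4}\le C\varepsilon_k$.

Expand the product. Interchanging sums shows that the part linear in $(\bar\xi,\bar\eta)$ is exactly $\sum_m\zeta_m$.

The constant part is $\sum_ip_i\sum_vG_i(\ell_v)$, whereas $nc(f)=\sum_ip_i\int_0^nG_i(\ell_x)\,dx$. On $[v,v+1]$ the integrand varies by $O(b(v)/v)$. The integral over $(0,1)$ is bounded by $\min(1,\sqrt n\|G_i\|_*)\le C\varepsilon_k$, and the term $v=n$ is $O(b(n))=O(\varepsilon_k)$. So the constant part is $nc(f)+O(\varepsilon_k)$.

The quadratic part is $\sum_{i,v}\bar\xi_v^i\hat f'(r_i\ell_v)\Gamma_i(v)$. It is a sum of products of martingale differences at times $v$ and $m$, with deterministic coefficients $O(b(v)/(v\vee m))$. The terms with $m=v$ total $O(\sum b(v)/v)=O(\varepsilon_k)$.

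Group the other terms by their larger time index. This gives a martingale whose increments are bounded differences multiplied by linear forms in earlier differences. Using orthogonality twice, its second moment is at most
$$C\sum_{v,m}\frac{b(v)^2}{(v\vee m)^2}\le C\sum_v\frac{b(v)^2}v\le C\min(1,\beta).\qquad∎$$

For $f=1_{\{k\}}$ we have $|N_k(n)-W|\le L$. Lemmas 6 and 8 therefore prove the first bound in (2).

**Lemma 9 (variances).** Suppose $\lambda\ge(\log n)^2$, and put $\omega_m^2=\operatorname{Var}\Psi_m(\xi,\eta)$. Then
$$\mathbf{Var}\,W=n\tau^2(f)+O_1(\sqrt\lambda),$$
$$\sum_m\mathbb E\big|\mathbb E[\zeta_m^2\mid\mathcal F_{m-1}]-\omega_m^2\big|\le C\sqrt\lambda,\qquad \sum_m\omega_m^2=n\omega^2(f)+O(\log n).$$

*Proof.* The conditional law of $(\xi_m,\eta_m)$ differs from the law of $(\xi,\eta)$ by $O_1(m^{-1/2})$. So the second claim follows from (12) and (7).

We have $H_i(\ell_t)=t^{-1}\int_0^t\hat f'(r_i\ell_x)\,dx$. Since $\hat f'$ has bounded variation, $\tilde H_i(t)=H_i(\ell_t)+O(1/t)$. Hence $\Psi_m=\Psi(\ell_m;\cdot,\cdot)+O(1/m)$, and (6) gives the third claim.

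For the first claim, let $\phi_v=\mathbf Ef(D_v)$ and $\phi'_v=\mathbf E\nabla f(D_v)$ for $v\in V$. Set both to zero for $v\le L$. Fix distinct $u,v\in V$. One ball at a time, replace $(1\{X_t=u\},1\{X_t=v\})$ by two independent indicators with the same means. This gives
$$\mathbf{Cov}(f(D_u),f(D_v))=-\sum_ta_{tu}a_{tv}\,\mathbf E[\nabla f(A_t)\nabla f(B_t)],$$
where $(A_t,B_t)$ are the two counts at that stage, with ball $t$ omitted.

By (10), for every contributing $t$ the law of $(A_t,B_t)$ is within total variation distance $C/(u\vee v)$ of the product of the laws of $D_u$ and $D_v$. So the covariance equals $-\phi'_u\phi'_v\sum_ta_{tu}a_{tv}+O((u\vee v)^{-2})$. Summing, and using $\sum_{v\in V}\sum_t a_{tv}^2=O(\log n)$, we get
$$\mathbf{Var}\,W=\sum_{v\in V}\mathbf Ef(D_v)^2-\sum_v\phi_v^2-\sum_ty_t^2+O(\log n),\qquad y_t=\sum_va_{tv}\phi'_v .$$

The first sum is $nc(f^2)+O_1(\sqrt\lambda)$, by Lemma 8 and (12) applied to $f^2$. By Lemmas 6 and 7,
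$$\phi_v=G_{\xi_v}(\ell_v)+O_4(v^{-1/2}),\qquad \phi'_v=\hat f'(r_{\xi_v}\ell_v)+O_4(v^{-1/2}).$$
Combine the second estimate with (9) and with $\sum_{v<t}\bar\xi^i_v\hat f'(r_i\ell_v)=O_4(\sqrt t)$. This yields $y_t=H_{\eta_t}(\ell_t)+O_2(t^{-1/2})$.

We also have the deterministic bounds $|\phi_t|\le Cb(t)$ and $|y_t|\le Ct^{-1}\sum_{v<t}b(v)$. So replacing $\sum\phi_t^2+\sum y_t^2$ by
$$\sum_{t>K}\big[G_{\xi_t}(\ell_t)^2+H_{\eta_t}(\ell_t)^2\big]$$
costs at most $C\log n+C\sum_vb(v)v^{-1/2}\le C\sqrt\lambda$ in $L^1$.

By (5) and (6), the summands in the last display are dominated by bounded deterministic numbers with sum $O(\lambda)$. Replacing them by their conditional means costs $O_2(\sqrt\lambda)$. Replacing those by means under the law of $(\xi,\eta)$ costs $O_1(\sqrt\lambda)$, by (7). Since $\mathbb P(\eta=i)=p_ir_i$, formula (6) completes the proof. ∎

## 4. A coupling

Fix the environment and $v\in V$. Take $I_t\sim\mathrm{Bernoulli}(a_{tv})$, and let $Y_t$ have the law of $X_t$ conditioned on $X_t\ne v$. All these variables are independent of each other and of $X$. Define
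$$X_t^v=\begin{cases}v,&I_t=1,\\ X_t,&I_t=0,\ X_t\neq v,\\ Y_t,&I_t=0,\ X_t=v.\end{cases}$$
A superscript $v$ marks quantities computed from $X^v$.

The configuration $X^v$ has the same law as $X$. The new degree $D_v^*=\sum_tI_t$ of $v$ is independent of $X$. Hence, for every function $h$,
$$\mathbf E[(W-\mu)h(X)]=\sum_{v\in V}\mathbf E\big[f(D_v^*)(h(X^v)-h(X))\big].\tag{13}$$

Let $U_{v,l}$ count the $u\in V\setminus\{v\}$ for which $D_u\ne D_u^v$ and $l\in\{D_u,D_u^v\}$.

**Lemma 10.** For all $j,l$,
$$\sum_{v\in V}\mathbf E\big[1\{D_v^*=j\}(1\{D_v=l\}+U_{v,l})\big]\le C\sqrt{\beta_j\beta_l}.$$

*Proof.* The terms with $1\{D_v=l\}$ total at most $C\sum_vb_j(v)b_l(v)\le C\sqrt{\beta_j\beta_l}$.

If $D_u\ne D_u^v$, some ball $t$ has $\{X_t,X_t^v\}=\{u,v\}$. For given $t$ this has probability $2a_{tu}a_{tv}$, and it is independent of the other balls. Delete ball $t$. For $u$ to contribute, we then need $D_v^*\in\{j-1,j\}$, and one of $D_u,D_u^v$ must lie in $\{l-1,l\}$.

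By Lemma 7 this has probability at most $Cb_j(v)b_l(u)$: use independence for $D_u$, and the two-vertex bound for $D_u^v$. By (10), (F1) and Lemma 5, the total is at most
$$C\sum_t\Big(\frac1t\sum_{v<t}b_j(v)\Big)\Big(\frac1t\sum_{u<t}b_l(u)\Big)\le C\sqrt{\beta_j\beta_l}.\qquad∎$$

Put $\Delta_v=W^v-W$ and $T=\sum_{v\in V}\mathbf E[f(D_v^*)\Delta_v\mid X]$. By (13), $\mathbf ET=\mathbf{Var}\,W$.

**Lemma 11.** We have $\sum_{v\in V}\mathbf E[|f(D_v^*)|\Delta_v^2]\le C\lambda$ and $\mathbf{Var}\,T\le C\lambda$.

*Proof.* Let $U_v$ count the $u\in V\setminus\{v\}$ with $f(D_u)\ne f(D_u^v)$. Then $|\Delta_v|\le2+2U_v$ and $U_v\le D_v+D_v^*$. Each fixed moment of $D_v$ satisfies $\mathbf ED_v^a\le C\bar\ell_v^a$. Lemmas 5, 7 and 10 give
$$\sum_v\mathbf E|f(D_v^*)|\le C\lambda,\quad\sum_v\mathbf E|f(D_v^*)|U_v\le C\beta,\quad \sum_v\mathbf E|f(D_v^*)|U_v^3\le C\lambda(k+1)^3 .$$
Cauchy–Schwarz and $\beta(k+1)^3\le C\lambda$ prove the first claim.

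For the second, let $S_u$ be the set of balls in $u$. Up to an additive constant,
$$T=-\sum_{v\in V}\phi_vf(D_v)+\sum_{u\ne v\in V}T_{vu},\qquad T_{vu}=\mathbf E\big[f(D_v^*)(f(D_u^v)-f(D_u))\mid X\big].$$
The term $T_{vu}$ is a function of $(S_u,S_v)$ alone, since
$$D_u^v=|S_u|-\sum_{t\in S_u}I_t+\sum_{t\in S_v}(1-I_t)1\{Y_t=u\}.$$
This formula defines $T_{vu}$ for any disjoint sets $S_u,S_v$. By Lemma 7,
$$|T_{vu}|\le Cb(v)\Big(\sum_{t\in S_u}a_{tv}+\sum_{t\in S_v}a_{tu}\Big).$$
In this proof set $b=0$ outside $V$. The terms of $T$ involving a given $w\in V$ then have total absolute value at most $CF_w$, where
$$F_w=b(w)(\bar\ell_w+D_w)+\sum_{t\in S_w}\mathbf Eb(X_t)+\sum_ta_{tw}b(X_t).$$

Let $T^{-t}$ be obtained by deleting $t$ from $S_{X_t}$. It does not depend on $X_t$. Only terms involving the vertex $X_t$ change, and they still obey the same bound. By (F5),
$$\mathbf{Var}\,T\le C\sum_{w\in V}\mathbf E[D_wF_w^2].$$
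The first term of $F_w$ contributes at most $C\sum_wb(w)^2\bar\ell_w^3$. For the other two, apply Cauchy–Schwarz to the sum over $t$. Then bound $D_w$ by one plus the number of balls other than $t$ in $w$. Each contributes at most
$$C\sum_t\mathbf E[b(X_t)^2]\sum_{w\in V}a_{tw}\bar\ell_w^2\le C\sum_t\mathbf E[b(X_t)^2]\,\bar\ell_t^2\le C\sum_vb(v)^2\bar\ell_v^3 .$$
Here we used $t^{-1}\sum_{w<t}\bar\ell_w^2\le C\bar\ell_t^2$ and $x_v\le C\bar\ell_v$. By Lemma 5, the total is at most $C\beta(k+1)^3\le C\lambda$. ∎

## 5. Smoothness of the degree counts

Put $\alpha_-=1/\log(1/(\theta\rho))$ and $\alpha_+=1/\log(1/\theta)$. The inequalities $x/(1+x)<\log(1+x)<x$ give
$$r<\alpha_-<\alpha_+<1+r.$$
Fix $\alpha\in(\alpha_-,\alpha_+)$ and set $J=\lfloor\alpha\log n\rfloor$. Then $\lambda_J\ge n^\delta$ and $\beta_J\le n^{-\delta}$.

Call the environment *good* if $L\le(\log n)^2$. By Lemma 6, this fails with probability $O(n^{-10})$.

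Let $W_j=\#\{v\in V:D_v=j\}$ and $\mathbf W=(W_j)_{j\ge0}$. Write $\mathbf e_j$ for the unit vectors.

**Lemma 12.** Fix a good environment and $v\in V$. There is a $\sigma$-field $\mathcal H_v$ with respect to which $D_v^*$, $\mathbf W^v-\mathbf W$ and $D_1,\dots,D_L$ are measurable, and which has the following property. Outside an $\mathcal H_v$-measurable event of probability at most $n^{-10}$, the conditional laws given $\mathcal H_v$ satisfy
$$d_{TV}(\mathbf W_{\ge2},\mathbf W_{\ge2}+\mathbf e_l)\le C\lambda_l^{-1/2}\quad(2\le l\le J),$$
$$d_{TV}(W_l,W_l+1)\le C\lambda_l^{-1/2}\quad(0\le l\le J).$$
Moreover, $\mathbf{Var}\,W_l\ge c\lambda_l$ for $0\le l\le J$, and $\mathbf EW_l\ge c\lambda_l$ for $2\le l\le J$.

*Proof.* **Step 1: switches.** Choose a type $i$ with $r_i=r$. Since $\alpha\theta<r$, we can fix $\epsilon>0$ with $\alpha\theta<(1-2\epsilon)r$. Pair each type $i$ vertex $u\in(n^\epsilon,n/8]$ with a distinct type $i$ vertex $u'\in(n/4,n/2]$. By (8) there are enough partners.

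Call ball $t$ *early* if $t\le n/2$, and *late* otherwise. A late ball is equally likely to land in $u$ and in $u'$. For $2\le l\le J$, call the pair an *$l$-switch* if

- $u$ receives exactly $l-1$ early balls,
- $u'$ receives no early ball, and
- the pair receives exactly one late ball.

The degrees of an $l$-switch are $(l,0)$ or $(l-1,1)$, according to a fair coin. Let $\Sigma_l$ be the number of $l$-switches.

**Step 2: $\mathbf E\Sigma_l\ge c\lambda_l$.** By (8) and (10), the late condition has probability at least $c$. It is independent of the early conditions.

The expected number $x$ of early balls in $u$ is within $0.3$ of $r\log(n/(2u))$, so $x\ge1$. The corresponding number for $u'$ is bounded. So the early conditions have probability at least
$$ce^{-x}\,\mathrm{sym}_{l-1}\big((a_{tu})_{t\le n/2}\big)\ge c\,g_{l-1}(x).$$
The last step uses (11) and $l^2/u=o(1)$.

For $m\ge3$ with $n2^{-m-1}\ge n^\epsilon$, the interval $(n2^{-m-1},n2^{-m}]$ contains at least $cn2^{-m}$ type $i$ vertices. For each of them, (3) gives $g_{l-1}(x)\ge cg_{l-1}(y)$ for all $y\in[(m-3)r\log2,(m-2)r\log2]$. Summing over $m$,
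$$\mathbf E\Sigma_l\ge cn\int_0^{(1-\epsilon)r\log n-C}e^{-y/r}g_{l-1}(y)\,dy .$$
The integrand is $\theta^l$ times a gamma density with mean $l\theta\le(1-2\epsilon)r\log n$. By Markov's inequality the integral is at least $c\theta^l$.

**Step 3: concentration.** Write each of the three switch conditions as $1\{A=a\}=1\{A\ge a\}-1\{A\ge a+1\}$. This expresses $\Sigma_l$ as a signed sum of eight counts of increasing events, each indexed by the disjoint pairs.

Each event implies $D_u\ge l-1$. So each count has mean at most $C\lambda_l$, by Lemmas 5 and 7. By (F4), with probability at least $1-CJe^{-c\lambda_J}$ we have $\Sigma_l\ge c\lambda_l$ for all $2\le l\le J$.

**Step 4: conditioning.** A *block* is a pair or an unpaired vertex. Reveal the positions of all early balls, the blocks of all late balls, and all the $I_t$ and $Y_t$. The switches are now known. The late balls in pairs still choose their sides by independent fair coins.

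Call a block *exposed* if it contains

- the vertex $v$, or
- some $X_t$ with $I_t=1$, or
- some $Y_t$ such that $X_t$ lies in the block of $v$.

The exposed blocks are determined by what has been revealed. Their number is at most $1+D_v^*$ plus the number of balls in the block of $v$. By Chernoff's bound, it is at most $(\log n)^2$ outside an event of probability $n^{-11}$.

Now reveal all coins except those of unexposed switches, and let $\mathcal H_v$ be the resulting $\sigma$-field. Vertices in unexposed blocks have the same degree in $X$ and $X^v$. Both degrees are known for vertices in exposed blocks. The vertices $1,\dots,L$ are unpaired. This proves the measurability claims.

Given $\mathcal H_v$,
$$\mathbf W=\text{constant}+\sum_{l=2}^JB_l\,\mathbf s_l,\qquad \mathbf s_l=\mathbf e_l-\mathbf e_{l-1}+\mathbf e_0-\mathbf e_1,$$
where the $B_l$ are independent $\mathrm{Bin}(m_l,1/2)$ variables. Outside the exceptional event, $m_l\ge c\lambda_l$ for every $l$. Then $d_{TV}(B_l,B_l+1)\le C\lambda_l^{-1/2}$.

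On coordinates $\ge2$ we have $\mathbf e_l=\mathbf s_2+\dots+\mathbf s_l$, and $\sum_{m\le l}\lambda_m^{-1/2}\le C\lambda_l^{-1/2}$. This proves both total variation bounds for $l\ge2$. For $l=0,1$ use $B_3$.

The variance bound follows from the conditional variance of $B_l$, or of $B_3$ when $l\le1$. Finally $\mathbf EW_l\ge\mathbf E\Sigma_l/2$ for $2\le l\le J$. ∎

## 6. Proof of Theorem 2

We may assume $k\ge2$. Put $\Lambda_j=\mathbf EW_j$.

**Step 1: a fixed good environment.** Let $\Pi_j\sim\mathrm{Po}(\Lambda_j)$ be independent of each other and of $\mathbf W$. Replacing coordinates one at a time gives
$$d_{TV}(\mathbf W_{\ge k},\Pi_{\ge k})\le\sum_{k\le j<n}d_{TV}\big((W_j,\mathbf W_{>j}),(\Pi_j,\mathbf W_{>j})\big).$$
Terms with $\Lambda_j=0$ vanish. Let $\psi_j=\lambda_j^{-1/2}$ for $j\le J$, and $\psi_j=1$ for $j>J$.

To bound the $j$-th term, fix a test set. Apply (F2) with $\nu=\Lambda_j$ to each of its sections in coordinate $j$. We obtain a function $h$ of the coordinates $\ge j$, and $|h|\le C\psi_j$ by Lemma 12. The difference of the two probabilities is
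$$\mathbf E[\Lambda_jh(\mathbf W+\mathbf e_j)-W_jh(\mathbf W)]=\sum_{v\in V}\mathbf E\big[1\{D_v^*=j\}\big(h(\mathbf W+\mathbf e_j)-h(\mathbf W^v)\big)\big].$$

On $\{D_v^*=j\}$, the $l$-th coordinate of $\mathbf W^v-\mathbf W-\mathbf e_j$ has absolute value at most $1\{D_v=l\}+U_{v,l}$. This shift is $\mathcal H_v$-measurable. Given $\mathcal H_v$, each unit shift in coordinate $l$ costs at most $C\psi_l$ in total variation, outside the exceptional event. So by Lemma 10, the $j$-th term is at most
$$C\psi_j\sum_{l\ge j}\psi_l\sqrt{\beta_j\beta_l}+Cn^{-9}.$$
Summing over $j$,
$$d_{TV}(\mathbf W_{\ge k},\Pi_{\ge k})\le C\Big(\sum_{j\ge k}\psi_j\sqrt{\beta_j}\Big)^2+Cn^{-8}\le\frac{C\rho^k}{\sqrt{k+1}}+Cn^{-\delta}.$$
Here we used $\psi_j\sqrt{\beta_j}\le C\rho^{j/2}(j+1)^{-1/4}$ for $j\le J$, and $\sum_{j>J}\sqrt{\beta_j}\le C\sqrt{\beta_J}$.

**Step 2: the first $L$ vertices.** Outside an event of probability $Cn^{-\delta}$, we have $L\le\frac12(\alpha-r)\log n$. For $v\le L$, the degree $D_v$ is at most $L$ plus a sum of independent indicators with mean $x_{\xi_v}(L)\le r\log n+1$. Chernoff's bound then gives $\mathbf P(\max_{v\le L}D_v>J)\le Cn^{-\delta}$.

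The full degree sequence is $\mathbf W+\sum_{v\le L}\mathbf e_{D_v}$, and this shift is $\mathcal H_n$-measurable. By Lemma 12, it changes the law of the coordinates $\ge2$ by at most $CL\lambda_J^{-1/2}+Cn^{-\delta}$. This is $O(n^{-\delta})$ after decreasing $\delta$.

**Step 3: averaging over the environment.** It remains to compare the mixture of the laws $\bigotimes_{j\ge k}\mathrm{Po}(\Lambda_j)$ with $\mathsf P=\bigotimes_{j\ge k}\mathrm{Po}(\lambda_j)$. Put
$$Q=\sum_{j\ge k}\frac{(\Lambda_j-\lambda_j)^2}{\lambda_j}.$$
By Lemma 8 and (12), $\mathbb EQ\le C\sum_{j\ge k}\beta_j/\lambda_j\le C\rho^k/\sqrt{k+1}$.

Let $\mathcal L$ be the density of $\bigotimes\mathrm{Po}(\Lambda_j)$ with respect to $\mathsf P$, and let
$$\mathcal L_1(\mathbf y)=\sum_{j\ge k}(\Lambda_j-\lambda_j)(y_j-\lambda_j)/\lambda_j.$$
In $L^2(\mathsf P)$ we have $\|\mathcal L\|^2=e^Q$ and $\langle\mathcal L,\mathcal L_1\rangle=\|\mathcal L_1\|^2=Q$. Hence $\|\mathcal L-1-\mathcal L_1\|^2=e^Q-1-Q$.

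The $L^1(\mathsf P)$ norm of $\mathcal L-1-\mathcal L_1$ is therefore at most $Q$ if $Q\le1$. Otherwise it is at most $2+\sqrt Q\le3Q$. Averaging over the environment,
$$\|\mathbb E\mathcal L-1\|_{L^1(\mathsf P)}\le3\,\mathbb EQ+\Big(\sum_{j\ge k}\frac{(\mathbb E\Lambda_j-\lambda_j)^2}{\lambda_j}\Big)^{1/2}.$$
By Lemma 8, the last sum is at most $C\sum_j\min(1,\beta_j)/\lambda_j\le C(\lambda_J^{-1}+\rho^J)\le Cn^{-\delta}$. The three steps prove the theorem. ∎

## 7. Proof of Theorem 1

Take $f=1_{\{k\}}$, and write $\tau_k^2=\tau^2(f)$.

**The variance lower bound.** Fix $k$ and let $n\to\infty$ in Lemmas 9 and 12. This gives $\tau_k^2\ge c\,c_k$, with $c$ independent of $k$. Since $\sigma_k^2\ge\tau_k^2$, the proof of (2) is complete.

**Large degrees.** Suppose $k\ge\alpha_-\log n$. By Theorem 2, (2) and (F3), the left side of (1) is at most $Cn^{-\delta_0}+C\lambda_k^{-1/2}$ for a fixed $\delta_0>0$.

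Now choose a new $\alpha$ in Section 5, so close to $\alpha_+$ that $\lambda_J\le n^{2\delta_0}$. Then (1) holds for $k>J$. It remains to treat $k\le J$, where $\lambda\ge n^\delta$.

**A fixed good environment.** Put $s^2=\mathbf{Var}\,W\ge c\lambda$. Let
$$W'=W-\lfloor\mu-s^2\rfloor,\qquad \nu=\mathbf EW'\in[s^2,s^2+1).$$
By Chebyshev's inequality, $\mathbf P(W'<0)\le C/\lambda$. For $A$ and $h$ as in (F2),
$$\mathbf P(W'\in A)-\mathrm{Po}(\nu)(A)=\mathbf E[\nu\nabla h(W')-(W-\mu)h(W')]+O(1/\lambda).$$
By (13), the expectation on the right equals
$$\mathbf E[(\nu-T)\nabla h(W')]-\sum_{v\in V}\mathbf E\Big[f(D_v^*)\big(h(W'+\Delta_v)-h(W')-\Delta_v\nabla h(W')\big)\Big].$$
By Lemma 11, the first term has absolute value at most $(1+\sqrt{\mathbf{Var}\,T})/\nu\le C\lambda^{-1/2}$.

The inner bracket in the second term is a sum of $|\Delta_v|$ terms $\pm(\nabla h(W'+m)-\nabla h(W'))$ with $|m|\le|\Delta_v|$. By Lemma 12, its conditional expectation given $\mathcal H_v$ is $O(\Delta_v^2\nu^{-1}\lambda^{-1/2})$ outside the exceptional event. The exceptional events contribute $O(n^{-8})$ in total. So Lemma 11 bounds the second term by $C\lambda^{-1/2}$.

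By Lemma 12, restoring the first $L$ vertices costs at most $CL\lambda^{-1/2}$. Using (F3), we conclude that, given a good environment,
$$d_{TV}\big(N_k(n),\mathcal N^{\mathbb Z}(\mu,s^2)\big)\le CL\lambda^{-1/2}.$$

**Averaging.** We have $\mathbb EL\le C$, and bad environments have probability $O(n^{-10})$. By Lemmas 8 and 9 and (F3), $N_k(n)$ is therefore within $C\lambda^{-1/2}$, in total variation, of the rounding of
$$nc_k+\sum_m\zeta_m+\sqrt n\,\tau_kZ,$$
where $Z$ is an independent standard normal variable.

For a Borel set $A$, let $F(x)=\mathbb P(x+\sqrt n\tau_kZ\in A)$. Since $n\tau_k^2\ge c\lambda$, we have $|F''|\le C/\lambda$ and $|F'''|\le C\lambda^{-3/2}$.

Following Lindeberg, replace $\zeta_n,\zeta_{n-1},\dots$ successively by independent $\mathcal N(0,\omega_m^2)$ variables. The first-order Taylor terms vanish by the martingale property. So $\mathbb EF(\sum\zeta_m)$ changes by at most
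$$\frac C\lambda\sum_m\mathbb E\big|\mathbb E[\zeta_m^2\mid\mathcal F_{m-1}]-\omega_m^2\big|+\frac C{\lambda^{3/2}}\sum_mz_m^3\le\frac C{\sqrt\lambda},$$
by Lemma 9 and (12). Finally, $n\tau_k^2+\sum\omega_m^2=n\sigma_k^2+O(\log n)$, so (F3) gives (1).

**Joint convergence.** Let $f$ be supported on $\{0,\dots,d\}$ with $|f|\le1$, so that $\lambda\asymp n$. Put $s^2=\mathbf{Var}\,W$ and $\varphi(u)=\mathbf E\exp(\mathrm iu(W-\mu)/\sqrt n)$. By (13), Taylor's formula and Lemma 11,
$$\varphi'(u)=-u\,(s^2/n)\,\varphi(u)+O\big((|u|+u^2)/\sqrt n\big).$$
So for fixed $u$, $\varphi(u)=e^{-u^2s^2/(2n)}+O(n^{-1/2})$. By Lemma 9 this tends to $e^{-u^2\tau^2(f)/2}$ in probability.

Lemma 8 and the same Lindeberg replacement, with $F(x)=e^{\mathrm iux/\sqrt n}$, give $(\mu-nc(f))/\sqrt n\Rightarrow\mathcal N(0,\omega^2(f))$. Hence $(W-nc(f))/\sqrt n\Rightarrow\mathcal N(0,\sigma^2(f))$.

The first $L$ vertices contribute $O_1(1)$. The Cramér–Wold device finishes the proof. ∎

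## 8. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Take $f=1_{\{k\}}$. For a CMRT, $\kappa_{il}=-r_i1\{i=l\}$. Put
$$A_i(s)=\int_0^\infty e^{-u}G_i(s+u)\,du,\qquad\gamma_i=A_i(0)=(1-\theta_i)\theta_i^k.$$
Then $r_iH_i=A_i'=A_i-G_i$. It follows that
$$\Psi(s;\xi,\eta)=\gamma_\xi+H_\eta(s)-r_\xi H_\xi(s).$$
Integrating $(e^{-s}A_i^2)'=e^{-s}(A_i^2-2A_iG_i)$ gives
$$r_i^2\|H_i\|_*^2=\|G_i\|_*^2-\gamma_i^2.\tag{14}$$
Since $\mathbb P(\eta=i)=p_ir_i$, we have $\mathbb E[H_\eta-r_\xi H_\xi]=0$. Expanding the variance of $\Psi$ and using (14), we obtain the exact formula
$$\sigma_k^2=c_k-c_k^2+2\int_0^\infty e^{-s}\,\mathbb E\big[\gamma_\xi(H_\eta-r_\xi H_\xi)-r_\xi H_\xi H_\eta\big]\,ds .$$

Let $k\to\infty$. If $r_i=r$, then (4) gives
$$\|G_i\|_*^2\sim\frac{(\theta\rho)^k}{(1+2r)\sqrt{\pi k}}.$$
The quantities $\|G_i\|_*^2$ with $r_i<r$ are exponentially smaller. So are $c_k^2$ and all $\gamma_i^2$, because $\theta^2<\theta\rho$. By (14) and Cauchy–Schwarz, only the term $r_\xi H_\xi H_\eta$ on the event $\{r_\xi=r_\eta=r\}$ contributes at leading order. Since $c_k\sim\pi_1\theta^k/(1+r)$,
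$$1-\frac{\sigma_k^2}{c_k}\sim\frac{2(1+r)\pi_2}{r(1+2r)\pi_1}\cdot\frac{\rho^k}{\sqrt{\pi k}}.\tag{15}$$

Rounding changes the total variation distance between two normal laws with variances of order $\lambda_k$ by $O(\lambda_k^{-1/2})$. So Theorem 1 and (F3) give
$$d_{TV}(N_k(n),\mathrm{Po}(\lambda_k))=d_{TV}\big(\mathcal N(0,\sigma_k^2/c_k),\mathcal N(0,1)\big)+O(\lambda_k^{-1/2}).\tag{16}$$
Differentiating the normal density in its variance shows that, as $\epsilon\downarrow0$,
$$d_{TV}(\mathcal N(0,1-\epsilon),\mathcal N(0,1))\sim\frac\epsilon4\,\mathbb E|Z^2-1|=\frac\epsilon{\sqrt{2\pi e}}.$$
The hypothesis on $k$ makes the error in (16) negligible compared with (15). This proves the asymptotic formula.

By (15), $\sigma_j^2\ne c_j$ for every sufficiently large fixed $j$. By (16), $N_j(n)$ then stays a positive distance from $\mathrm{Po}(nc_j)$. So the distance in Theorem 2 cannot tend to zero if $k$ is bounded along a subsequence. The converse is Theorem 2. ∎

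*Proof of Corollary 4.* By Theorem 1, $\mathbb P(|N_k(n)/\lambda_k-1|>\epsilon)\le C_\epsilon\lambda_k^{-1/2}$. The sum of these bounds over $\{k:\lambda_k\ge a_n\}$ is $O(a_n^{-1/2})$. This proves the first claim.

The event $\{M_n<k\}$ says that $N_j(n)=0$ for all $j\ge k$, and $\sum_{j\ge k}c_j=\sum_ip_i\theta_i^k$. So Theorem 2 gives the distributional bound for $k\ge k_0=\lceil\alpha_-\log n\rceil$. At $k_0$ both quantities being compared are $O(n^{-\delta})$. Monotonicity in $k$ then covers $k<k_0$.

It follows that, for each $\epsilon>0$, the probability $\mathbb P(|M_n-\alpha_+\log n|>\epsilon\log n)$ decays at least polynomially in $n$. Apply the Borel–Cantelli lemma along $n=2^m$. Since $M_n$ is nondecreasing in $n$, we get $M_n/\log n\to\alpha_+=1/\log(1+1/r)$ almost surely. ∎
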